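\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,latexsym,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem*{ex}{Example}

\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\oink{\mathcal O}
\newcommand\ia{\mathfrak a}
\newcommand\alge{\mathfrak A}
\newcommand\Da{\mathfrak D}
\newcommand\Ma{\mathfrak M}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Permutation lattices, Gauss sums\\ and spinor classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An action of a finite group $G$ on $d$ points represents the order
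$\oink G$ in the maximal order $\mathbb M_d(\oink)$. Whether two such
representations are locally conjugate is decided by counting fixed
points. Whether they are stably conjugate depends also on a family of
ideal classes, which were known to vanish for some groups and not for
others. We compute these classes for every finite group and every ring
$\oink$ of $S$-integers in a number field, in terms of explicit cocycles.
They always vanish over the cyclotomic field given by the exponent of
$G$. Over $\Z$, the classes that occur are exactly those generated by a
radical lying in a cyclotomic field, such as a Gauss sum.
\end{abstract}

\bigskip
\section{Introduction}

Let $k$ be a number field, let $S$ be a finite set of places containing
the archimedean ones, and let $\oink=\oink_{k,S}$. Representation fields,
like those computed by Arenas-Carmona in \cite{trees}, describe the
spinor genera that represent a given order by means of their distance to
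one known representation. This distance is an ideal class, and in a
concrete problem it still has to be computed. The classical case is that
of a group ring $\oink G$, where $G$ is finite of exponent $n$; see
\cite{metacyclic} for recent work. Cliff, Ritter and Weiss \cite{CRW}
proved that every representation of a solvable group can be written over
$\Z[\zeta_n]$, and the same question for other groups is studied in
\cite{KS}. The present work concerns the companion problem of uniqueness,
for arbitrary $G$ and for the representations that come with a natural
integral form. Given two finite $G$-sets $X$ and $Y$, we ask for the
distance between the permutation lattices $\oink[X]$ and $\oink[Y]$.

Two $\oink G$-lattices $M$ and $M'$ are in the same genus if
$M_\wp\cong M'_\wp$ for every $\wp\notin S$. They are stably isomorphic
if $M\oplus U\cong M'\oplus U$ for some $\oink G$-lattice $U$. The
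earlier results closest to ours are listed below.

{\footnotesize
\[
\begin{tabular}{|c|c|p{10.2cm}|}
\hline
Year & Ref. & Result\\ \hline\hline
1968 & \cite{Conlon} & $\Z_p[X]\cong\Z_p[Y]$ if and only if
$|X^H|=|Y^H|$ whenever $H$ is cyclic modulo a normal $p$-subgroup\\ \hline
1968 & \cite{Jac} & Stable isomorphism inside a genus is controlled by
ideal classes\\ \hline
1974 & \cite{EM} & For permutation lattices over $\Z$ these classes vanish
for many groups, but not for a certain metacyclic group\\ \hline
1977 & \cite{Oliver} & Over $\Z$, the summand $U$ can be chosen to be a
permutation lattice\\ \hline
2021 & \cite{Suth} & Transitive permutation lattices in one genus need not
be isomorphic\\ \hline
\end{tabular}
\]}
The results of \cite{EM} and \cite{Oliver} are stated there in terms of
projective class groups; see \S5 below and the account in \cite{EK}.

Our answer uses the following data. A \emph{cyclotomic section} of $G$ is
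a triple $(N,H,\psi)$, where $N$ is a subgroup of $G$, $H$ is normal in
$N$, and $\psi$ is a linear character of $H$, such that every
$N$-conjugate of $\psi$ is a Galois conjugate of $\psi$ and the
stabilizer of $\psi$ in $N$ is $H$. Put $L=\Q(\psi)$ and
$F=\Q(\Ind_H^N\psi)$. The formula $\sigma_g\psi(h)=\psi(ghg^{-1})$ defines
an isomorphism $gH\mapsto\sigma_g$ from $N/H$ onto $\Gal(L/F)$. Let
$x_1,\dots,x_r$ represent the $H$-orbits in $X$ whose stabilizers lie in
$\ker\psi$. For $g\in N$ write $gx_i=h_ix_{\pi(i)}$, with $h_i\in H$, and
set
$$v_X(g)=\sgn(\pi)\prod_{i=1}^r\psi(h_i),\qquad
z(\sigma_g)=\frac{v_X(g)}{v_Y(g)}.$$
When $X$ and $Y$ have the same permutation character, $z$ is a cocycle on
$\Gal(L/F)$ with values in the roots of unity of $L$ (\S4). We call it
the \emph{orbit cocycle} of the section. Recall that a group is
hyperelementary if it has a cyclic normal subgroup of prime power index.

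\begin{theorem}\label{th1}
Let $G$ be a finite group of exponent $n$, and assume that $\oink[X]$ and
$\oink[Y]$ are in the same genus. Then they are stably isomorphic if and
only if, for every cyclotomic section, there is an $S$-unit $u$ of $kL$
with
$$z(\sigma|_L)=\sigma(u)/u\qquad\textnormal{for all }
\sigma\in\Gal(kL/kF).$$
It is enough to test the sections with $N$ hyperelementary. Furthermore:
\begin{enumerate}
\item If $\zeta_n\in k$, the lattices are always stably isomorphic.
\item If $\oink=\Z$ and $G$ has odd order, they are stably isomorphic if
and only if every orbit cocycle is the coboundary of a root of unity
of $L$.
\end{enumerate}
\end{theorem}

Together with Conlon's criterion, this settles the stable isomorphism
problem for permutation lattices. In case (2) the answer involves only
the $G$-sets. For groups of even order the units cannot be removed from
the statement: in \S6 we give a family in which the answer is equivalent
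to the insolubility of a negative Pell equation. Statement (1) holds for
all monomial lattices. The same argument shows that two monomial
representations with equal characters are conjugate over
$\Z[\zeta_n,1/n]$ (\S3).

For $\oink=\Z$, the distance between the two lattices consists of one
ideal class $c_{X,Y}(\chi)$ of $\Q(\chi)$ for each character $\chi$ of
$G$. We call it the spinor class (\S2). In \S5 we determine which classes
appear in this way.

\begin{theorem}\label{th2}
For an ideal class $c$ of an abelian number field $F$, the following
conditions are equivalent:
\begin{enumerate}
\item There are a finite group $G$, lattices $\Z[X]$ and $\Z[Y]$ in the
same genus, and a character $\chi$, with $\Q(\chi)=F$ and
$c_{X,Y}(\chi)=c$.
\item An ideal in $c$ is generated, in some cyclotomic field containing
$F$, by a number that has a positive power in $F$.
\item Condition (1) holds with $G$ metabelian, $\chi$ irreducible, and
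$c_{X,Y}(\chi')$ trivial for every irreducible $\chi'$ that is not a
Galois conjugate of $\chi$.
\end{enumerate}
The order of such a class divides the number of roots of unity in $F$.
\end{theorem}

The use of determinants and Pfaffians as functions of a character is
taken from Fr\"ohlich \cite{Fro}. The numbers
$\Det_\chi(\varphi^t\varphi)$ below are versions of the regulator
constants of \cite{DD}. Two limitations should be kept in mind. Unless
$n$ is invertible in $\oink$, our results concern stable isomorphism and
not isomorphism. They also leave open whether every representation of
every finite group can be written over $\Z[\zeta_n]$.

\section{Lattices and spinor ideals}

Throughout the paper $K=k(\zeta_n)$, and $\oink_E$ is the integral
closure of $\oink$ in a finite extension $E$ of $k$. We identify a
fractional ideal with its extensions to larger fields, since extension of
ideals is injective. By Brauer's theorem, $K$ is a splitting field for
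all subgroups of $G$.

Let $M$ be an $\oink G$-lattice, and let $V$ be a $KG$-module with
character $\chi$. An endomorphism $a$ of the $kG$-module $kM$ acts on the
$K$-space $\Hom_{kG}(kM,V)$ by $a^*f=f\circ a$. We write $\Det_\chi(a)$
for the determinant of $a^*$. It commutes with $\Gal(K/k)$ as a function
of $\chi$, so it lies in $k(\chi)$. For irreducible $\chi$ it is the
reduced norm of $a$ in the corresponding simple factor of
$\End_{kG}(kM)$, or $1$ if that factor is absent. The same definition
applies over $k_\wp$, with values in $k(\chi)\otimes_kk_\wp$.

Now let $M'$ be in the genus of $M$. Choose isomorphisms
$\varphi:kM\to kM'$ and $\varphi_\wp:M_\wp\to M'_\wp$, with
$\varphi_\wp=\varphi$ for almost all $\wp$, and put
$a_\wp=\varphi_\wp^{-1}\varphi$. The \emph{spinor ideal} $\ia(\chi)$ is
the fractional ideal of $\oink_{k(\chi)}$ generated at each $\wp\notin S$
by $\Det_\chi(a_\wp)$. It does not depend on the $\varphi_\wp$. A change
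of $\varphi$ multiplies it by $\Det_\chi(a)$ for an automorphism $a$ of
$kM$. Its class in $k(\chi)$, the \emph{spinor class}, therefore depends
only on $M$, $M'$ and $\chi$. This class is unchanged when one lattice is
added to both $M$ and $M'$. For a subgroup $H$ we write $\ia_H$ for the
ideals defined by the same maps, regarded as $H$-isomorphisms. The
definition and Frobenius reciprocity give the following rules.

\begin{prop}\label{rules}
The spinor ideals satisfy
\begin{enumerate}
\item $\ia(\chi+\chi')=\ia(\chi)\ia(\chi')$, so $\ia$ extends to virtual
characters,
\item $\ia(\sigma\chi)=\sigma\ia(\chi)$ for $\sigma\in\Gal(K/k)$,
\item $\ia(\Ind_H^G\theta)=\ia_H(\theta)$ for every character $\theta$
of $H$.
\end{enumerate}
\end{prop}

An irreducible character is symplectic if its Frobenius--Schur indicator
is $-1$. At a real place of $k(\chi)$, the corresponding simple factor of
$kG$ ramifies exactly when $\chi$ is symplectic. The next result is
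essentially due to Jacobinski \cite{Jac}. We give the proof in the form
that we use.

\begin{prop}\label{stable}
Two lattices $M$ and $M'$ in the same genus are stably isomorphic if and
only if, for every irreducible $\chi$, the ideal $\ia(\chi)$ has a
generator in $k(\chi)$ which, when $\chi$ is symplectic, is positive at
all real places.
\end{prop}

\begin{proof}
If $M\oplus U\cong M'\oplus U$, then $\ia(\chi)$ is generated by the
reduced norm of an automorphism of $k(M\oplus U)$. This proves necessity.

For the converse, let $\Ma\supseteq\oink G$ be a maximal order in $kG$,
and add $\Ma^2$ to both lattices. Put $\alge=\End_{kG}(kM)$ and
$\Da=\End_{\oink G}(M)$. By the Hasse--Schilling--Maass norm theorem
(\cite{Reiner}, Theorem 33.15), the given generators, one for each simple
factor, are the reduced norms of some $r\in\alge^*$. Then $a_\wp r^{-1}$
has unit reduced norms. The ring $\Da_\wp$ contains
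$\End(\Ma_\wp)\cong\Ma_\wp^{\rm op}$ as a diagonal block, and every local
unit is the reduced norm of a unit of a maximal order. Hence there is
$d_\wp\in\Da_\wp^*$ such that $d_\wp^{-1}a_\wp r^{-1}$ has reduced norm
one. Every simple factor of $\alge$ is a matrix algebra of size at least
two over a division algebra, so the norm one group $\alge^1$ satisfies
strong approximation. Consequently
$(a_\wp)_\wp\in\big(\prod_\wp\Da_\wp^*\big)r'$ for some $r'\in\alge^*$.
Since $\varphi^{-1}M'_\wp=a_\wp^{-1}M_\wp$, we obtain
$\varphi^{-1}M'=r'^{-1}M$.
\end{proof}

\section{Monomial and symplectic characters}

In this section we exhibit generators for two kinds of spinor ideals. Let
$\psi$ be a linear character of a subgroup $H$, and put $E=k(\psi)$. For
an $\oink G$-lattice $M$ let
$$W_M=\{f\in\Hom_\oink(M,\oink_E)\mid f(hm)=\psi(h)f(m)
\textnormal{ for all }h\in H,\ m\in M\}.$$

\begin{lemma}\label{gen}
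Assume that $M$ and $M'$ are in the same genus and that $W_M$ and
$W_{M'}$ are free over $\oink_E$. Then the determinant of
$\varphi^*:EW_{M'}\to EW_M$, in any bases of these modules, generates
$\ia_H(\psi)$.
\end{lemma}

\begin{proof}
We have $\varphi^*=a_\wp^*\varphi_\wp^*$, and $\varphi_\wp^*$ is an
isomorphism between the completions of $W_{M'}$ and $W_M$. Its
determinant is therefore a local unit.
\end{proof}

When $\zeta_n\in k$, we call a lattice monomial if it is a direct sum of
lattices induced from linear characters acting on $\oink$.

\begin{prop}\label{monomial}
Assume $\zeta_n\in k$. Two monomial lattices in the same genus are stably
isomorphic. If moreover $n\in\oink^*$, two monomial lattices with the
same character are isomorphic.
\end{prop}

\begin{proof}
If $M$ is monomial, Mackey's formula shows that each $W_M$ is free, with
a basis indexed by a set of double cosets. By Brauer's induction theorem,
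every character is an integral combination of characters $\Ind_H^G\psi$
with $\psi$ linear. Hence every spinor ideal is principal, by Lemma
\ref{gen} and Proposition \ref{rules}. If $n\geq3$ the field $k$ has no
real places, and otherwise $G$ is abelian. The sign condition in
Proposition \ref{stable} is thus empty, and the first statement follows.

If $n\in\oink^*$, then $\oink G$ is a maximal order in a product of
matrix algebras over $k$. Lattices with the same character are then in
the same genus, and their endomorphism rings are maximal orders in
products of matrix algebras over $k$. The proof of Proposition
\ref{stable} applies without adding $\Ma^2$.
\end{proof}

From here on $M=\oink[X]$ and $M'=\oink[Y]$ are permutation lattices in
the same genus. They have the same character, so we can and do take
$\varphi$ to be defined over $\Q$. Transposes are taken in the bases $X$
and $Y$. The transpose of a $G$-map is a $G$-map.

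\begin{prop}\label{sympl}
If $\chi$ is symplectic, then $\ia(\chi)$ is generated by a totally
positive element of $\Q(\chi)$.
\end{prop}

\begin{proof}
The module $V$ carries a non-degenerate invariant alternating form, unique
up to a scalar. Identify $\Hom_{kG}(kM,V)$ with the space of $G$-maps
$X\to V$. On this space the form
$$B(f,f')=\sum_{x\in X}\langle f(x),f'(x)\rangle$$
is alternating. It is non-degenerate, being the restriction of a
non-degenerate invariant form to the subspace of $G$-invariants. The
adjoint of $a^*$ is $(a^t)^*$. For a symmetric $G$-endomorphism $b$, the
form $B_b(f,f')=B(b^*f,f')$ is also alternating, and we put
$$\Pf_\chi(b)=\Pf(B_b)/\Pf(B).$$
This is independent of the basis, of the form, and of the model of $V$.
It is therefore a polynomial function of $b$ with coefficients in
$\Q(\chi)$. It satisfies
$$\Pf_\chi(b)^2=\Det_\chi(b),\qquad
\Pf_\chi(a^tba)=\Det_\chi(a)\Pf_\chi(b).$$
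Now $\varphi^t\varphi=a_\wp^t(\varphi_\wp^t\varphi_\wp)a_\wp$, and
$\varphi_\wp^t\varphi_\wp$ is an automorphism of $M_\wp$, so its Pfaffian
is a unit. It follows that $\Pf_\chi(\varphi^t\varphi)$ generates
$\ia(\chi)$. Under any real embedding of $\Q(\chi)$, the function
$\Pf_\chi$ has no zero on the convex set of positive definite symmetric
$G$-endomorphisms of $\mathbb R[X]$, and $\Pf_\chi(1)=1$. Thus
$\Pf_\chi(\varphi^t\varphi)$ is totally positive.
\end{proof}

\begin{cor}\label{nosign}
The lattices $\oink[X]$ and $\oink[Y]$ are stably isomorphic if and only
if the spinor class of every irreducible character is trivial.
\end{cor}

\section{Cocycles of cyclotomic sections}

For a permutation lattice the module $W_M$ has a distinguished basis. Let
$x_1,\dots,x_r$ represent the $H$-orbits in $X$ whose stabilizers lie in
$\ker\psi$. Let $f_i$ be the function on $X$ that is supported on $Hx_i$
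and satisfies $f_i(hx_i)=\psi(h)$. These functions form a basis, and
there is a similar basis for $Y$, of the same size. We denote by
$t(H,\psi)$ the determinant of $\varphi^*$ in these bases. It belongs to
$\Q(\psi)$ and generates $\ia_H(\psi)$.

Now let $(N,H,\psi)$ be a cyclotomic section, and put
$\eta=\Ind_H^N\psi$. This character is irreducible. It vanishes off $H$,
and on $H$ it is the sum of the conjugates $\sigma_g\psi$. Hence
$F=\Q(\eta)$ is indeed the subfield of $L$ fixed by all the $\sigma_g$.

\begin{lemma}\label{cocycle}
The number $t=t(H,\psi)$ satisfies $\sigma_g(t)/t=v_X(g)/v_Y(g)$ for all
$g\in N$.
\end{lemma}

\begin{proof}
Let $N$ act semilinearly on $L$-valued functions by
$(gf)(x)=\sigma_g\big(f(g^{-1}x)\big)$. This action preserves the
condition $f(hx)=\psi(h)f(x)$. It commutes with $\varphi^*$, because
$\varphi$ is rational and $G$-equivariant. The function $gf_i$ is
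supported on $Hx_{\pi(i)}$ and takes the value $1$ at
$gx_i=h_ix_{\pi(i)}$. Thus $gf_i=\psi(h_i)^{-1}f_{\pi(i)}$, and
$e_X=f_1\wedge\dots\wedge f_r$ satisfies $ge_X=v_X(g)^{-1}e_X$. The same
holds for $Y$. Applying $g$ to $\varphi^*e_Y=te_X$, we get
$v_Y(g)^{-1}t=\sigma_g(t)v_X(g)^{-1}$.
\end{proof}

In particular $z$ is a well defined cocycle. A different choice of orbit
representatives changes it by the coboundary of a root of unity.

\begin{cor}\label{unit}
The ideal $\ia_N(\eta)$ is principal in $kF$ if and only if the
restriction of $z$ to $\Gal(kL/kF)$ is the coboundary of an $S$-unit
of $kL$.
\end{cor}

\begin{proof}
In $kL$ this ideal is generated by $t$. It has a generator
$\gamma\in kF$ if and only if $t=u\gamma$ for some $S$-unit $u$. This
means that $t/u$ is fixed by $\Gal(kL/kF)$.
\end{proof}

The following lemma is standard. It is a special case of the theory of
strong Shoda pairs in \cite{ORS}.

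\begin{lemma}\label{shoda}
Every irreducible character $\theta$ of a supersolvable group $P$ has the
form $\Ind_N^P\eta$, where $\eta$ comes from a cyclotomic section and
$\Q(\eta)=\Q(\theta)$.
\end{lemma}

\begin{proof}
Choose $N$ minimal such that $\theta=\Ind_N^P\eta$ for a character $\eta$
with $\Q(\eta)=\Q(\theta)$. To study $\eta$ we can pass to $N/\ker\eta$,
so we assume that $\eta$ is faithful. Let $H$ be a maximal abelian normal
subgroup of $N$. It is its own centralizer, since $N$ is supersolvable.
Let $\psi$ be a constituent of $\eta|_H$, and let $N'$ be the normalizer
of $\ker\psi$. Equivalently, $N'$ consists of the elements that take
$\psi$ to a Galois conjugate. It contains the stabilizer of $\psi$. By
Clifford theory, there is a unique irreducible character $\eta'$ of $N'$
that lies over $\psi$ and induces $\eta$.

Suppose that a field automorphism $\sigma$ fixes $\eta$. Then
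$\sigma\psi$ is conjugate to $\psi$ under an element of $N$, which must
lie in $N'$. So $\sigma\eta'$ lies over $\psi$ and induces $\eta$, whence
$\sigma\eta'=\eta'$. Therefore $\Q(\eta')=\Q(\eta)$, and $N'=N$ by
minimality. Now $\ker\psi$ is normal in $N$, so it is contained in
$\ker\eta=1$. The stabilizer of $\psi$ is then the centralizer of $H$,
which is $H$. It follows that $(N,H,\psi)$ is a cyclotomic section and
$\eta=\Ind_H^N\psi$.
\end{proof}

\paragraph{Proof of Theorem \ref{th1}}
If the lattices are stably isomorphic, so are their restrictions to any
subgroup $N$. The condition is then necessary by Corollaries \ref{nosign}
and \ref{unit}.

Assume now that the condition holds for all sections with $N$
hyperelementary. Hyperelementary groups are supersolvable, and their
subgroups are hyperelementary. By Lemma \ref{shoda} and Corollary
\ref{unit}, the ideal $\ia_P(\theta)$ has a generator
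$\gamma_\theta\in k(\theta)$ for every irreducible character $\theta$ of
every hyperelementary subgroup $P$. By Solomon's induction theorem
(\cite{Isaacs}, Theorem 8.10), we can write $1_G=\sum n_P\Ind_P^G1_P$,
with $n_P\in\Z$ and $P$ hyperelementary. For any character $\chi$ this
gives
$$\ia(\chi)=\prod_P\ia_P(\chi|_P)^{n_P}.$$
The character $\chi|_P$ is a sum of orbit sums of irreducible characters
under $\Gal(K/k(\chi))$. By Proposition \ref{rules}, the spinor ideal of
the orbit sum of $\theta$ is generated by the norm of $\gamma_\theta$
from $k(\chi,\theta)$ to $k(\chi)$. Hence $\ia(\chi)$ is principal in
$k(\chi)$, and Corollary \ref{nosign} applies.

Statement (1) is contained in Proposition \ref{monomial}. For (2), assume
that $z(\sigma)=\sigma(u)/u$ for a unit $u$ of $L$. Complex conjugation
commutes with $\sigma$ and inverts $z$, so $z^2$ is the coboundary of
$u/\bar u$. All conjugates of this unit have absolute value one, so it is
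a root of unity by Kronecker's theorem. The class of $z$, with
coefficients in the roots of unity of $L$, is thus killed by $2$. It is
also killed by the odd number $[N:H]$, so it is trivial.\qed

\section{Admissible classes}

In this section $\oink=\Z$, and $\mu_m$ is the group of $m$-th roots of
unity. We call an ideal class \emph{radical} if it satisfies condition
(2) of Theorem \ref{th2}.

\begin{prop}\label{radical}
For every character $\chi$ of $G$, the ideal $\ia(\chi)$ is generated in
$K=\Q(\zeta_n)$ by a number $t$ with $t^{2n}\in\Q(\chi)$.
\end{prop}

\begin{proof}
The bases that define $t(H,\psi)$ are orthogonal for the standard
hermitian products on $\mathbb C^X$ and $\mathbb C^Y$. The squared length
of each vector is the size of an orbit. The adjoint of $\varphi^*$ is
$(\varphi^t)^*$. Hence
$$t(H,\psi)\,\overline{t(H,\psi)}\in
\Q^*\cdot\Det_{\Ind_H^G\psi}(\varphi^t\varphi).$$
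Write $\chi=\sum n_i\Ind_{H_i}^G\psi_i$ by Brauer's theorem, and put
$t=\prod t(H_i,\psi_i)^{n_i}$. Then $t$ generates $\ia(\chi)$, and
$$t\bar t\in\Q^*\cdot\Det_\chi(\varphi^t\varphi)\subseteq\Q(\chi).$$
If $\sigma\in\Gal(K/\Q(\chi))$, then $u=\sigma(t)/t$ is a unit with
$u\bar u=1$. Since $K$ is abelian, all conjugates of $u$ have absolute
value one. So $u$ is a root of unity of $K$, and $u^{2n}=1$.
\end{proof}

For the converse we fix the following data. Let $L=\Q(\zeta_m)$ with
$m>1$, let $F$ be a subfield, and put $A=\Gal(L/F)$. Let $t\in L^*$
generate the extension of a fractional ideal $\mathfrak b$ of $F$, and
assume that
$$z(\sigma)=\sigma(t)/t\in\mu_m\qquad\textnormal{for all }\sigma\in A.$$

\begin{lemma}\label{inertia}
Let $I\subseteq A$ be the inertia group of a rational prime $p$. There is
$\xi\in\mu_m$ such that $\xi t$ is fixed by $I$.
\end{lemma}

\begin{proof}
Write $m=p^am'$ with $p\nmid m'$, so that $I$ is a subgroup of
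$(\Z/p^a)^*$. We can assume $I\neq1$. Let $\mathfrak P$ be a prime of $L$
over $p$, with normalized valuation $v$. Then $t$ is the product of an
element of $F$ and a unit at $\mathfrak P$. It follows that
$v(t)\in|I|\Z$, and that $z(\sigma)\equiv1\pmod{\mathfrak P}$ for
$\sigma\in I$. So $z|_I$ takes values in $\mu_{p^a}$. We have to show
that its class in $H^1(I,\mu_{p^a})$ is trivial.

Let $I_0$ consist of the elements of $I$ that are $\equiv1$ modulo $p$,
or modulo $4$ if $p=2$. It is cyclic of order $p^{a-b}$, generated by
$j=1+p^b$, where $b\leq a$ and $p^b>2$. The norm of $I_0$ raises to the
power $(j^{p^{a-b}}-1)/(j-1)$, which has $p$-adic valuation $a-b$. Its
kernel on $\mu_{p^a}$ is the group of $(j-1)$-th powers. Hence
$H^1(I_0,\mu_{p^a})=0$, and
$$H^1(I,\mu_{p^a})=H^1(I/I_0,\mu_{p^b}).$$
This group vanishes unless $p=2$ and $[I:I_0]=2$. In that case the
generator of $I/I_0$ acts on $\mu_{2^b}$ by the exponent $-1$, or by
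$-1+2^{b-1}$ with $b\geq3$. For the second exponent, the kernel of the
norm and the group of coboundaries both consist of the squares. For the
first, the cohomology group has order two, and its non-trivial class is
given by $\sigma(\lambda)/\lambda$, where $\lambda=1-\zeta_{2^b}$. If
$z|_I$ were in this class, then $t/\lambda$ would be a root of unity
times an element of $L^I$. This would give $v(\lambda)\in|I|\Z$, whereas
$v(\lambda)=2^{a-b}=|I|/2$.
\end{proof}

Let $C=\mu_m$ and $G=C\rtimes A$. This group acts on $L$, where $C$ acts
by multiplication. The subsets
$$X_0=Ct,\qquad Y_0=C$$
are $G$-stable. For $d\mid m$, let $C_d$ be the subgroup of $C$ of order
$d$, and let $\epsilon(d)$ be the value of the M\"obius function. Define
\begin{equation}\label{sets}
X=\coprod_{\epsilon(d)=1}X_0/C_d\ \sqcup\coprod_{\epsilon(d)=-1}Y_0/C_d,
\qquad
Y=\coprod_{\epsilon(d)=1}Y_0/C_d\ \sqcup\coprod_{\epsilon(d)=-1}X_0/C_d.
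\end{equation}

\begin{lemma}\label{genus}
The lattices $\Z[X]$ and $\Z[Y]$ are in the same genus.
\end{lemma}

\begin{proof}
Fix a prime $p$, and keep the notations $m'$ and $I$. For $d\mid m'$, let
$e_d\in\Z_pG$ be the average of $C_d$. It is a central idempotent, and
$e_d\Z_p[Z]\cong\Z_p[Z/C_d]$ for every $G$-set $Z$. Put
$e=\prod(1-e_q)$, where $q$ runs over the primes dividing $m'$. In the
Grothendieck group of $\Z_pG$-lattices with respect to direct sums,
inclusion and exclusion give
$$\sum_{d\mid m'}\epsilon(d)\big[\Z_p[Z/C_d]\big]=\big[e\Z_p[Z]\big].$$
By the Krull--Schmidt theorem, it suffices to prove
$e\Z_p[X_0]\cong e\Z_p[Y_0]$ and, when $p\mid m$, also
$e\Z_p[X_0/C_p]\cong e\Z_p[Y_0/C_p]$. The second isomorphism follows from
the first by taking $C_p$-coinvariants.

Let $G_0=C\rtimes I$, which is the centralizer of $C_{m'}$ in $G$, and
let $r=[G:G_0]$. With $\xi$ as in Lemma \ref{inertia}, the map
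$c\mapsto c\xi t$ is an isomorphism of $G_0$-sets from $Y_0$ to $X_0$. We
claim that every $e\Z_pG$-lattice $\Lambda$ satisfies
$$\Ind_{G_0}^G(\Lambda|_{G_0})\cong\Z_p[G/G_0]\otimes\Lambda
\cong\Lambda^r.$$
To see this, let $\omega$ generate $C_{m'}$, and consider the map
$$(l_0,\dots,l_{r-1})\longmapsto
\sum_{gG_0\in G/G_0}gG_0\otimes\sum_{j=0}^{r-1}(g\omega g^{-1})^jl_j.$$
It is equivariant for the diagonal action of $G$. Its matrix is a
Vandermonde matrix over
$e\Z_p[C_{m'}]\cong\Z_p\otimes\Z[\zeta_{m'}]$. This matrix is invertible,
because differences of distinct $m'$-th roots of unity are units at $p$.
The claim follows. It shows that the direct sums of $r$ copies of
$e\Z_p[X_0]$ and of $e\Z_p[Y_0]$ are isomorphic, and the Krull--Schmidt
theorem finishes the proof.
\end{proof}

\begin{prop}\label{construct}
Let $\psi:C\to L^*$ be the inclusion, and put $\chi=\Ind_C^G\psi$. Then
$\chi$ is irreducible, $\Q(\chi)=F$, and $c_{X,Y}(\chi)$ is the class of
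$\mathfrak b$. Every irreducible character that is not a Galois conjugate
of $\chi$ has trivial spinor class. In particular, $\Z[X]$ and $\Z[Y]$
are stably isomorphic if and only if $\mathfrak b$ is principal.
\end{prop}

\begin{proof}
The triple $(G,C,\psi)$ is a cyclotomic section with fields $L$ and $F$.
The only free $C$-orbits in $X$ and $Y$ are $X_0$ and $Y_0$. With the
representatives $t$ and $1$, we find $v_X(\sigma)=\sigma(t)/t$ and
$v_Y(\sigma)=1$ for $\sigma\in A$. By Lemma \ref{cocycle} we have
$t(C,\psi)\in tF^*$, so $\ia(\chi)$ is in the class of $\mathfrak b$.

An irreducible character lying over a faithful character of $C$ is a
Galois conjugate of $\chi$. Any other irreducible character $\chi'$ has
$C_p$ in its kernel for some prime $p\mid m$. The maps $\varphi$ and
$\varphi_\wp$ induce isomorphisms on $C_p$-coinvariants, so
$c_{X,Y}(\chi')=c_{X/C_p,Y/C_p}(\chi')$. Pairing the indices $d$ and $pd$
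in (\ref{sets}), we see that $X/C_p$ and $Y/C_p$ are isomorphic $G$-sets.
This class is therefore trivial. The last statement follows from
Corollary \ref{nosign}.
\end{proof}

\paragraph{Proof of Theorem \ref{th2}}
Condition (3) contains (1), and Proposition \ref{radical} shows that (1)
implies (2). Assume (2), with a generator $t\in\Q(\zeta_m)$. We can take
$m$ even. For $\sigma\in A$, the number $z(\sigma)=\sigma(t)/t$ is a root
of unity in $\Q(\zeta_m)$, so it lies in $\mu_m$. Proposition
\ref{construct} now gives (3).

For the last statement, let $\tau\in A$ act on $\mu_m$ by the exponent
$j_\tau$. As $A$ is abelian, we have
$z(\sigma)^{j_\tau-1}=\sigma(z(\tau))/z(\tau)$. So the class of $z$ in
$H^1(A,\mu_m)$ is killed by $m$ and by every $j_\tau-1$. The greatest
common divisor of these integers is the number $w$ of roots of unity in
$F$. It follows that $t^w\in\mu_mF^*$, whence $c^w$ is trivial.\qed

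\medskip
We now translate these results into the language of \cite{EM} and
\cite{EK}. Let $\Ma\supseteq\Z G$ be a maximal order. Let $D(\Z G)$ be
the kernel of the map from the projective class group of $\Z G$ to that
of $\Ma$. Let $C^q(\Z G)$ consist of the classes of the projective ideals
$\mathcal A$ that satisfy $\mathcal A\oplus\Z[Z]\cong\Z[Y]$ for some
$G$-sets $Z$ and $Y$. These are the ideals that define stably rational
tori. Oliver's theorem (\cite{Oliver}, Theorem 5) implies
$D(\Z G)\subseteq C^q(\Z G)$.

\begin{cor}
For every finite group $G$, the quotient $C^q(\Z G)/D(\Z G)$ embeds in
the product of the groups of radical classes of the fields $\Q(\chi)$,
where $\chi$ runs over the non-symplectic irreducible characters up to
Galois conjugacy. Every class in the image becomes trivial in
$\Q(\zeta_n)$. If all characters of $G$ are real, the quotient is killed
by $2$.
\end{cor}

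\begin{proof}
The class of $\Ma\mathcal A$ is given by the spinor ideals of the pair
$(\Z G,\mathcal A)$, taken modulo totally positive elements at the
symplectic characters. These classes coincide with those of the pair
$(\Z[G\sqcup Z],\Z[Y])$. Now apply Propositions \ref{sympl} and
\ref{radical}, and the last statement of Theorem \ref{th2}.
\end{proof}

\section{Examples}

Let $q$ and $r$ be distinct primes congruent to $1$ modulo $4$. Take
$F=\Q(\sqrt{qr})$ and $m=2qr$, and let $t=\sqrt q$ be the quadratic Gauss
sum. It generates the extension of the prime $\mathfrak q$ of $F$ over
$q$. Let $\varepsilon$ be the fundamental unit of $F$. If
$\mathfrak q=(\gamma)$, then $\gamma^2/q$ is a totally positive unit that
is not a square, so $\varepsilon$ has norm $1$. Conversely, if
$\varepsilon$ has norm $1$, then $1+\varepsilon$ generates an invariant
ideal that is not a rational multiple of $(1)$ or of $(\sqrt{qr})$. In
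that case $\mathfrak q$ is principal. Proposition \ref{construct} gives
the following result.

\begin{prop}
For these data, the lattices $\Z[X]$ and $\Z[Y]$ are in the same genus.
They are stably isomorphic if and only if $x^2-qry^2=-1$ has no solution
in integers.
\end{prop}

For instance, they are stably isomorphic for $qr=205$, and they are not
for $qr=65$.

Now let $w>1$ be odd, and let $q$ and $r$ be distinct primes congruent to
$1$ modulo $w$. Put $m=wqr$. Let $A$ be generated by an automorphism that
fixes $\zeta_w$ and acts with order $w$ on both $\mu_q$ and $\mu_r$, and
let $F$ be its fixed field. Then $L/F$ is unramified at all finite
primes. Let $t$ be the Gauss sum of a character of order $w$ modulo $q$.
The map $\sigma\mapsto\sigma(t)/t$ is an isomorphism from $A$ onto
$\mu_w$. In particular the ideal $(t)$ is invariant, so it comes from an
ideal $\mathfrak b$ of $F$. Since $\mu_w$ is a direct factor of
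$\mu_{2m}$ with trivial action, the class of $z$ in $H^1(A,\mu_{2m})$ has
order $w$. If $\mathfrak b^j$ is principal, then $z^{2j}$ is the
coboundary of a root of unity, as in the proof of Theorem \ref{th1}.
Hence $w$ divides $j$. This proves that the bound in Theorem \ref{th2}
cannot be replaced by an absolute constant:

\begin{prop}
For every odd $w>1$ there is a metabelian group of odd order, with two
permutation lattices $M$ and $M'$ in the same genus, such that the direct
sums $M^j$ and $M'^j$ are stably isomorphic exactly when $w$ divides $j$.
\end{prop}

\begin{ex}
For $(w,q,r)=(3,7,13)$ we obtain the group
$G=C_3\times(C_{91}\rtimes C_3)$, of order $819$, and two $G$-sets with
$448$ points. Their permutation lattices are isomorphic at every prime.
They are stably isomorphic over $\Z[\zeta_{273}]$, but not over $\Z$.
\end{ex}

\end{document}
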